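\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Bourgain points for nonnegative solutions of uniformly parabolic
equations and their Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parabolic version of Bourgain's theorem on radii of finite variation is
proved: a nonnegative solution of a uniformly parabolic equation with
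measurable coefficients and unbounded drift has finite variation, measured by
oscillations on dyadic cylinders, at a dense set of points of the initial
boundary. For equations in divergence form this set has full Hausdorff
dimension. For fully nonlinear equations with ellipticity constants
$\lambda\le\Lambda$ its dimension is at least $n\lambda/\Lambda$, and the least
possible dimension is shown to be comparable to
$\sqrt{\lambda/\Lambda}\,\log(e\Lambda/\lambda)$. The same order is sharp for the
set where a finite initial limit exists.

\medskip
\noindent{\it Keywords: fully nonlinear parabolic equations, Bourgain points,
Fatou theorem, Harnack inequality, Hausdorff dimension.}

\noindent{\it 2020 MSC: 35K55, 35K10, 35D40, 31B25, 28A78.}
\end{abstract}

\section{Introduction}

In \cite{R}, W. Rudin showed that a bounded analytic function in the disc can
have infinite variation on almost every radius. Whether one radius of finite
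variation must exist remained open until J. Bourgain \cite{B1,B2} proved that
it does, for bounded analytic functions and for positive harmonic functions.
The endpoints of such radii are now called Bourgain points. Jones and M\"uller
\cite{JM} used this theorem to prove Anderson's conjecture on conformal maps.
It was extended to half-spaces in \cite{O}, to smooth domains in \cite{MH} and
to Lipschitz domains in \cite{MR}. Lower bounds for the dimension of the set of
Bourgain points in Lipschitz domains were obtained in \cite{FMR} and, for the
variation over cones, in \cite{F}.

These works concern harmonic functions and use their representation by a
kernel. For nonlinear elliptic equations it was shown in \cite{FGMS,MW} that
boundary limits exist on a set of positive dimension. We know of no theorem of
Bourgain's type for parabolic equations with variable coefficients, linear or
not. Here the Harnack inequality works in one direction of time only, and the
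heat kernels with poles at two neighboring points are not comparable. Moreover,
in nondivergence form the parabolic measure on the initial plane can be
singular \cite{FK}. The problem which we address is whether a nonnegative
solution in $\Omega\times(0,T)$, $\Omega\subset\R^n$, must have points of finite
variation as $t\to0$, and how small the set $\B(u)$ of these points can be. We
consider equations in divergence form, and solutions of the extremal
inequalities
\begin{equation}\label{ext}
u_t-\M^+(D^2u)-\mu|Du|\le f,\qquad u_t-\M^-(D^2u)+\mu|Du|\ge -f,
\end{equation}
where $\M^\pm$ are the Pucci operators with constants $\lambda\le\Lambda$, and
$\mu\in L^q$, $f\in L^p$. The latter class contains the solutions of Bellman
and Isaacs equations with measurable coefficients.

We show that $\B(u)$ is always dense in $\Omega$. Its dimension is $n$ in
divergence form (Theorem \ref{thm:div}) and at least $n\lambda/\Lambda$ under
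\eqref{ext} (Theorem \ref{thm:pucci}). We then find the sharp order of the
dimension: the infimum over all nonnegative solutions of \eqref{ext} satisfies
\begin{equation}\label{main}
c(n)\sqrt{\frac\lambda\Lambda}\,\log\frac{e\Lambda}\lambda
\ \le\ \inf_u\,\dim\B(u)\ \le\
C(n)\sqrt{\frac\lambda\Lambda}\,\log\frac{e\Lambda}\lambda .
\end{equation}
The same bounds hold for the larger set where $u$ has a finite limit
(Corollary \ref{cor:main}).

As in \cite{B1,B2,MH}, we look for a measure, depending on $u$, for which the
variation is integrable. Since there is no kernel to perturb, we take the
limit distribution of a Markov chain which runs backward in time and mostly
jumps to minimum points of $u$. The construction uses only the Harnack
inequality, which for \eqref{ext} is due to Koike, \'Swi\c{e}ch and Tateyama
\cite{KST}. The missing backward inequality is replaced by a doubling estimate
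for the chain. In its proof a fast decay is played against a polynomial lower
bound, an idea known from \cite{BB} and \cite{SY}. To estimate the dimension, we
add to $u$ a weight which preserves the Harnack inequality and keeps the
Bourgain points off a given small set. The logarithm in \eqref{main} comes from
the fact that a diffusion is hardly easier to steer into a moderate number of
small balls than into one.

Section 2 contains the definitions and the known results which we use. In
Section 3 we derive the existence of Bourgain points from the Harnack
inequality. Section 4 applies this to equations in divergence form and to fully
nonlinear equations. The two bounds in \eqref{main} are proved in Section 5.

\section{Preliminaries}

Throughout, $n\ge1$, $\Omega\subset\R^n$ is a bounded open set, $0<T\le1$ and
$Q:=\Omega\times(0,T)$. We write $B_r(x)$ for the \emph{closed} ball, $z=(x,t)$
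for points of $\R^{n+1}$, and $\dim$ for the Hausdorff dimension. For $A\ge1$ let
\[
R^A_k(\xi):=B_{A2^{-k}}(\xi)\times[4^{-k-1},4^{-k}].
\]

\begin{dfn}
A point $\xi\in\Omega$ is a Bourgain point of $u\in C(Q)$ if
\[
\sum_{k:\ R_k^A(\xi)\subset Q}\ \osc_{R^A_k(\xi)}u<\infty
\quad\mbox{for every }A\ge1 .
\]
The set of these points is denoted by $\B(u)$.
\end{dfn}

\begin{rem}
At a Bourgain point, $u$ has a finite limit in every paraboloid
$|x-\xi|\le A\sqrt t$. If $u$ solves the heat equation, the interior derivative
estimates give
\[
\int_0^{T/2}\left(|u_t(\xi,t)|+t^{-1/2}|Du(\xi,t)|\right)dt<\infty .
\]
We use oscillations because in general these derivatives need not exist. The
definition is invariant under linear changes of the variable $x$.
\end{rem}

Given $\delta\in(0,\frac1{64}]$ and $K\in\N$, we associate with $z=(x,t)$ the
cylinders
\[
W_K(z):=B_{2K\sqrt t}(x)\times[\delta t,t],\qquad
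W_K^-(z):=B_{K\sqrt t}(x)\times[t/32,t/2],
\]
and, if $W_K(z)\subset Q$ and $v\in C(Q)$, the number
\[
g_K[v](z):=v(z)-\min_{W_K(z)}v .
\]

For a symmetric matrix $X$, let $\M^+(X)$ and $\M^-(X)$ be the maximum and the
minimum of $\mathrm{Tr}(\mathbf AX)$ over symmetric $\mathbf A$ with
$\lambda I\le\mathbf A\le\Lambda I$. We put $\kappa:=\sqrt{\lambda/\Lambda}$. After a
dilation in $x$ we may, and in proofs always will, assume that $\M^\pm$ have
the constants $\Lambda=1$ and $\lambda=\kappa^2$. In \eqref{ext} we suppose that
$\mu\in L^q(Q)$ and $f\in L^p(Q)$ are nonnegative and that
\[
n+2<q<\infty,\qquad p_1<p\le q,
\]
where $p_1=p_1(n,\Lambda/\lambda)\in[\frac{n+2}2,n+1)$ is the exponent of
\cite{KS,KST}. Thus
\[
\beta:=1-\frac{n+2}{2p}>0 .
\]
The inequalities \eqref{ext} are understood in the $L^p$-viscosity sense of
\cite{CKS}, that is, for continuous $u$ and with test functions in
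$W^{2,1}_{p,\rm loc}$. Strong solutions are solutions in this sense. We need the
following two estimates.

\begin{prop}[\cite{KS}; Proposition 2.5 in \cite{KST}]\label{prop:abp}
Let $W$ be a cylinder with parabolic diameter $d$ and parabolic boundary
$\partial_pW$. If $u\in C(\overline W)$ satisfies the second inequality in
\eqref{ext}, then
\[
\min_{\partial_pW}u\le\min_{\overline W}u+Cd^{2\beta}\|f\|_{L^p(W)},
\]
where $C$ depends on $n,\lambda,\Lambda,p,q$ and a bound for
$d^{1-(n+2)/q}\|\mu\|_{L^q(W)}$.
\end{prop}

\begin{prop}[Theorem 3.4 and Proposition 4.5 in \cite{KST}]\label{prop:harnack}
If $u\ge0$ satisfies \eqref{ext} in $Q_0=(-10,10)^n\times(0,10]$, then
\[
\sup_{(-\frac12,\frac12)^n\times(\frac14,\frac12]}u\le
C\Big(\inf_{(-1,1)^n\times(9,10]}u+\|f\|_{L^p(Q_0)}\Big),
\]
where $C$ depends on $n,\lambda,\Lambda,p,q$ and a bound for $\|\mu\|_{L^q(Q_0)}$.
\end{prop}

It follows that a solution of \eqref{ext} in $Q$ satisfies
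\begin{equation}\label{whitney}
\max_{W_K^-(z)}u-\min_{W_K(z)}u\le C_K\big(g_K[u](z)+t^\beta\big)
\quad\mbox{if }W_K(z)\subset Q,
\end{equation}
with $C_K$ independent of $z$. Indeed, divide the segment from
$(x',t')\in W_K^-(z)$ to $z$ into $m$ equal parts. On each part apply
Proposition \ref{prop:harnack} to $u-\min_{W_K(z)}u$ at the scale $r$ given by
$\frac{19}2mr^2=t-t'$. If $m=m(n,K)$ is large, each part has spatial length less
than $r$ and the rescaled copies of $Q_0$ lie in $W_K(z)$.

We next recall the Cauchy problem for the maximal operator (see \cite{K,W}).
For every bounded Lipschitz $F\ge0$ there is a unique bounded
$w\in C(\R^n\times[0,\infty))$ with $w(\cdot,0)=F$ which is a classical solution of
$w_t=\M^+(D^2w)$ for $t>0$. We write $S_tF:=w(\cdot,t)$. The operators $S_t$ form
an order preserving, positively homogeneous semigroup. They commute with
translations, parabolic dilations and the addition of constants.

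By an \emph{upper function} we mean a nonnegative continuous function $V$ on a
strip $\R^n\times[t_1,t_2]$ which belongs to $W^{2,1}_{\infty,\rm loc}$ in the
interior and satisfies $V_t\ge\M^+(D^2V)$ a.e. An example is $|x|^2+2nt$. Since
$\M^+$ is sublinear, positive combinations of upper functions are upper
functions. By the maximum principle, $F\le V(\cdot,t_1)$ implies
$S_{t-t_1}F\le V(\cdot,t)$.

All lower bounds for the dimension will come from the following standard fact.

\begin{lem}\label{lem:dim}
Let $E\subset\Omega$ and $s>0$. Suppose that, for every finite Borel measure
$\sigma\ne0$ on $\R^n$, the points $\xi\in E$ with
$\lim_{r\to0}r^{-s}\sigma(B_r(\xi))=0$ are dense in $\Omega$. Then
$\dim(E\cap U)\ge s$ for every nonempty open $U\subset\Omega$.
\end{lem}

\begin{proof}
Otherwise, for every $j\in\N$ we can cover $E\cap U$ by balls
$B_{r_{ij}}(y_{ij})$ with $\sum_ir_{ij}^s\le2^{-j}$. Let $\sigma$ put the mass
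$r_{ij}^s$ at each $y_{ij}$. Then $\limsup_{r\to0}r^{-s}\sigma(B_r(\xi))\ge1$ on
$E\cap U$, a contradiction.
\end{proof}

\section{Existence of Bourgain points}

No equation appears in this section, and $\delta\in(0,\frac1{64}]$ is arbitrary
but fixed.

\subsection{The case without weight}

\begin{thm}\label{thm:exist}
Let $v\in C(Q)$ be nonnegative and let $K_0\in\N$. Assume that for every integer
$K\ge K_0$ there are $H_K\ge2$ and $\tau_K>0$ such that
\begin{equation}\label{H}
\max_{W_K^-(z)}v-\min_{W_K(z)}v\le H_K\,g_K[v](z)
\end{equation}
whenever $W_K(z)\subset Q$ and $t<\tau_K$. Then $\B(v)$ is dense in $\Omega$.
\end{thm}

Put $H:=H_{K_0}$ and $\pi_j:=H^{-1}(1-H^{-1})^{j-1}$ for $j\ge1$, so that
$\sum_j\pi_j=1$. For $z\in Q$ and $\rho>0$ define
\[
m^-(z,\rho):=\min\{v(z'):z'\in B_{\rho\sqrt t}(x)\times[\delta t/2,t/2]\}
\]
if $B_{\rho\sqrt t}(x)\subset\Omega$, and $m^-(z,\rho):=0$ otherwise. We begin with
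a substitute for the representation formula.

\begin{lem}\label{lem:min}
If $L\in\N$, $W_L(z)\subset Q$ and $t<\tau_{K_0}$, then
\[
\min_{W_L(z)}v\ge\sum_{j\ge1}\pi_j\,m^-(z,2L+2jK_0).
\]
\end{lem}

\begin{proof}
Define $m(z,\rho)$ like $m^-(z,\rho)$, but with the time interval
$[\delta t/2,t]$. We claim that, for $\rho'=\rho+2K_0$,
\begin{equation}\label{iter}
m(z,\rho)\ge H^{-1}m^-(z,\rho')+(1-H^{-1})\,m(z,\rho').
\end{equation}
We may assume that $B_{\rho'\sqrt t}(x)\subset\Omega$, since otherwise the right
side is zero. Let $z'=(x',t')\in B_{\rho\sqrt t}(x)\times[\delta t/2,t]$. If
$t'\le t/2$, then $v(z')\ge m^-(z,\rho')\ge m(z,\rho')$. If $t'>t/2$, then
$W^-_{K_0}(z')$ and $W_{K_0}(z')$ lie in the cylinders defining $m^-(z,\rho')$ and
$m(z,\rho')$, respectively, and \eqref{H} reads
\[
v(z')\ge H^{-1}\max_{W^-_{K_0}(z')}v+(1-H^{-1})\min_{W_{K_0}(z')}v .
\]
This proves \eqref{iter}. We iterate it, starting from
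$\min_{W_L(z)}v\ge m(z,2L)$, and drop the nonnegative remainder.
\end{proof}

We now construct the Markov chain. For each $L\in\N$ fix a finite set
$\mathcal N_L\subset W_L^-(0,1)$ which meets every cylinder
$B_{1/8}(y)\times[s,s+\frac1{16}]$ contained in $W_L^-(0,1)$, and let
\[
\mathcal N_L(z):=\{(x+\sqrt t\,y,\,ts):(y,s)\in\mathcal N_L\}\subset W_L^-(z).
\]
The order in which the constants are chosen matters. First take $N\in\N$ with
$4^{-N}\le\delta/2$, put $c_0:=(4H\,\#\mathcal N_{K_0})^{-1}$, and take $\theta>0$ so
small that
\[
M:=2\sum_{j\ge1}\pi_je^{2\theta(j+1)K_0}<\infty .
\]
Then fix an integer $K>K_0$ such that
\begin{equation}\label{K}
Me^{-\theta(K-2)/8}\le(c_0/2)^N,\qquad K\ge32\,\theta^{-1}\log M,
\end{equation}
and put $\eta:=\frac12e^{-2\theta K}$ and $c_1:=\eta\,(2H_K\,\#\mathcal N_K)^{-1}$.
Finally let $x_0\in\Omega$, and let $r_0=2^{-k_0}$ be so small that
\begin{equation}\label{r0}
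B_{6Kr_0}(x_0)\subset\Omega,\qquad 4r_0^2<\min\{T,\tau_{K_0},\tau_K\}.
\end{equation}

The chain $Z_i=(X_i,T_i)$ starts at $Z_0=(x_0,r_0^2)$. To make a step from
$Z_i=z$, choose $L=K$ with probability $\eta$ and $L=K_0$ otherwise. Choose
independently $j\ge1$ with probability $\pi_j$, and put $J_i:=2L+2jK_0$. If
$W_L(z)\not\subset Q$, the chain is killed. If $W_L(z)\subset Q$, then,
independently of $j$,
\begin{itemize}
\item with probability $1/(2H_L)$ it moves to a uniformly chosen point of
$\mathcal N_L(z)$;
\item with the remaining probability it moves to a fixed point at which the
minimum $m^-(z,J_i)$ is attained, or is killed if
$B_{J_i\sqrt t}(x)\not\subset\Omega$.
\end{itemize}
Only countably many states can be reached, so there is no problem of
measurability. We continue to draw the $J_i$ after killing. They are
independent and identically distributed, and by the choice of $\eta$,
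\begin{equation}\label{moment}
\E e^{\theta J_i}\le M .
\end{equation}
As long as the chain is alive,
\begin{equation}\label{steps}
|X_{i+1}-X_i|\le J_i\sqrt{T_i},\qquad 4^{-N}T_i\le T_{i+1}\le T_i/2 ,
\end{equation}
and it can be killed at step $i$ only if
$B_{J_i\sqrt{T_i}}(X_i)\not\subset\Omega$. In particular $X_\infty=\lim X_i$ exists
almost surely on the event that the chain is never killed. Define the measures
\[
\nu(E):=\Prob(\mbox{never killed},\ X_\infty\in E),\qquad
G(E'):=\sum_{i\ge0}\Prob(Z_i\in E'),
\]
and the cylinders
\[
D_l(y):=B_{2^{-l-1}}(y)\times[4^{-l},2\cdot4^{-l}].
\]
The next lemma is the doubling estimate. It says that a ball is reached at
time zero with at most a constant times the expected number of visits to a
cylinder above it.

\begin{lem}\label{lem:doubling}
There is $C>0$ such that, for all $y\in B_{Kr_0/2}(x_0)$ and $k\ge k_0$,
\begin{equation}\label{doubling}
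c_0\,G(D_k(y))\le G(D_{k+1}(y)),\qquad \nu(B_{2^{-k}}(y))\le C\,G(D_{k+1}(y)).
\end{equation}
\end{lem}

\begin{proof}
For $l\ge k_0$ let
\[
\Gamma_l:=\{(x,t):|x-y|\le\tfrac K2\sqrt t,\ 4^{-l}\le t<4^{1-l}\}.
\]
By \eqref{r0}, $W_K(z)\subset Q$ for $z\in\Gamma_l\cup D_l(y)$. The definitions give
\begin{equation}\label{incl}
\begin{aligned}
D_{l+1}(y)\cup R^1_{l+1}(y)&\subset W^-_{K_0}(z)&&\mbox{for }z\in D_l(y),\\
D_{l+1}(y)&\subset W^-_K(z)&&\mbox{for }z\in\Gamma_l .
\end{aligned}
\end{equation}
In both cases $D_{l+1}(y)$ has radius at least $\sqrt t/8$ and height at least
$t/16$, so it meets $\mathcal N_{K_0}(z)$ or $\mathcal N_K(z)$, respectively. The
chain therefore moves into it with probability at least $c_0$ in the first case
and at least $c_1$ in the second. This gives the first inequality in
\eqref{doubling}, and also
\begin{equation}\label{lower}
G(D_{k+1}(y))\ge c_1c_0^{k-l}\,G(\Gamma_l)\qquad(k_0\le l\le k).
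\end{equation}

Let $\Gamma:=\bigcup_{l=k_0}^k\Gamma_l$. The chain starts in $\Gamma$ and visits it
finitely many times. Splitting according to the last visit, we get
\begin{equation}\label{last}
\nu(B_{2^{-k}}(y))=\int_\Gamma P(z)\,dG(z),
\end{equation}
where $P(z)$ is the probability that the chain started at $z$ is never killed,
never returns to $\Gamma$, and has $|X_\infty-y|\le2^{-k}$.

Consider this event for $z\in\Gamma_l$, and let $m:=\lfloor(k-l)/N\rfloor$. For
$1\le i\le m$ we have $T_i\ge4^{-k}$ by \eqref{steps}. Since $Z_i\notin\Gamma$,
\[
\frac K2\sqrt{T_i}<|X_i-y|\le
\sqrt{T_i}\,\Big(1+\sum_{j\ge i}2^{-(j-i)/2}J_j\Big).
\]
We divide by $\sqrt{T_i}$ and sum over $i$. As $\sum_{j\ge0}2^{-j/2}<4$, this gives
\[
\Big(\frac K2-1\Big)m\le\sum_{j\ge1}a_jJ_j
\]
with deterministic $a_j\in[0,4]$ such that $\sum_ja_j\le4m$. By independence,
Jensen's inequality and \eqref{moment},
$\E\exp(\frac\theta4\sum_ja_jJ_j)\le M^m$. Hence, by \eqref{K},
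\[
P(z)\le\big(Me^{-\theta(K-2)/8}\big)^m\le(2/c_0)^N(c_0/2)^{k-l}.
\]
Together with \eqref{lower} and \eqref{last}, this yields
\[
\nu(B_{2^{-k}}(y))\le(2/c_0)^Nc_1^{-1}\sum_{l\le k}2^{l-k}\,G(D_{k+1}(y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Put $v(Z_i):=0$ after killing. Let $g(z):=g_{K_0}[v](z)$ if $W_{K_0}(z)\subset Q$,
and $g(z):=0$ otherwise. Given $Z_i=z$ and a value of $L$ with
$W_L(z)\subset Q$, Lemma \ref{lem:min} and \eqref{H} bound the expectation of
$v(Z_{i+1})$ by
\[
\frac1{2H_L}\max_{W_L^-(z)}v+\Big(1-\frac1{2H_L}\Big)\min_{W_L(z)}v
\le v(z)-\frac12g_L[v](z).
\]
Since $v\ge0$, and $L=K_0$ with probability at least $\frac12$, we obtain
$\E[v(Z_{i+1})\,|\,Z_i=z]\le v(z)-\frac14g(z)$. Summation over $i$ gives
\begin{equation}\label{energy}
\int g\,dG\le4v(Z_0).
\end{equation}

Let $B^*:=B_{Kr_0/4}(x_0)$. By \eqref{moment} and \eqref{K},
$\E\sum_{i\ge0}2^{-i/2}J_i\le4\theta^{-1}\log M\le K/8$. So the sum is at most $K/4$
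with probability at least $\frac12$. In that case all the balls
$B_{J_i\sqrt{T_i}}(X_i)$ lie in $B^*$, and the chain is never killed. Thus
$\nu(B^*)\ge\frac12$.

Fix $A\in\N$ and an integer $a\ge2$ with $2^a\ge A+1$, and let $k$ be large. Put
$\omega_k(y):=\osc_{R^1_k(y)}v$. Two points of $R_k^A(\xi)$ whose spatial distance is
at most $2^{-k}$ belong to $R_k^1(y)$ for all $y$ within $2^{-k-1}$ of their
spatial midpoint. Any two points of $R_k^A(\xi)$ are joined by $2A$ such pairs.
Therefore
\[
\osc_{R_k^A(\xi)}v\le C2^{kn}\int_{B_{2^{a-k}}(\xi)}\omega_k(y)\,dy
\qquad(\xi\in B^*).
\]
For $y\in B_{Kr_0/2}(x_0)$, Lemma \ref{lem:doubling} gives
$\nu(B_{2^{a-k}}(y))\le CG(D_{k-1}(y))$, while \eqref{incl} and \eqref{H} give
$\omega_k(y)\le Hg(z)$ for all $z\in D_{k-1}(y)$. Using Fubini's theorem twice,
we find
\begin{align*}
\int_{B^*}\osc_{R_k^A(\xi)}v\;d\nu(\xi)
&\le C2^{kn}\int_{B_{Kr_0/2}(x_0)}\int_{D_{k-1}(y)}g\,dG\,dy\\
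&\le C\int_{\{4^{1-k}\le t\le2\cdot4^{1-k}\}}g\,dG,
\end{align*}
with $C$ independent of $k$. By \eqref{energy} the right side is summable in
$k$. Hence $\nu$-almost every point of $B^*$ is a Bourgain point. Since $x_0$ is
arbitrary and $r_0$ can be arbitrarily small, $\B(v)$ is dense.
\end{proof}

\subsection{The case with a weight}

The following version allows an error term in the Harnack inequality. It also
gives information on where the Bourgain points lie.

\begin{thm}\label{thm:weight}
Let $u,\Psi\in C(Q)$, $u\ge0$, $\Psi>0$, and let $K_0\in\N$. Assume that for every
integer $K\ge K_0$ there are $C_K,\tau_K>0$ such that, whenever $W_K(z)\subset Q$
and $t<\tau_K$,
\begin{enumerate}
\item[(i)] $\max_{W_K^-(z)}u-\min_{W_K(z)}u\le C_K\big(g_K[u](z)+\Psi(z)\big)$,
\item[(ii)] $\max_{W_K(z)}\Psi\le C_K\Psi(z)$,
\item[(iii)] $\Psi(z)\le C_K\,g_K[u+\Psi](z)$.
\end{enumerate}
Then the points $\xi\in\B(u)$ with $\lim_{t\to0}\Psi(\xi,t)=0$ are dense in
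$\Omega$.
\end{thm}

\begin{proof}
Let $v:=u+\Psi$. By (ii), inequality (i) holds for $v$ with a larger constant.
By (iii), $v$ then satisfies \eqref{H}, so $\B(v)$ is dense. Let $\xi\in\B(v)$ and
$4^{-N}\le\delta$. The cylinder $W_{K_0}(\xi,4^{-k})$ is covered by the sets
$R_l^A(\xi)$, $k\le l\le k+N$, where $A=2^{N+1}K_0$, and consecutive sets intersect.
Thus (iii) shows that $\Psi(\xi,4^{-k})$ is summable in $k$. By (ii), so is
$\max_{R_k^A(\xi)}\Psi$ for every $A$. Hence $\Psi(\xi,t)\to0$ and
$\xi\in\B(v-\Psi)$.
\end{proof}

\section{Applications}

\subsection{Equations in divergence form}

We consider weak solutions of
\begin{equation}\label{div}
u_t=\mathrm{div}(\mathbf A(x,t)Du)+b(x,t)\cdot Du\quad\mbox{in }Q,
\end{equation}
where $\mathbf A$ is bounded, measurable and not necessarily symmetric,
$\mathbf A\zeta\cdot\zeta\ge\lambda|\zeta|^2$, and $b\in L^q(Q)$ with $q>n+2$. We put
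$\mathbf A=\lambda I$ and $b=0$ outside $Q$. By \cite{AS}, weak solutions are
continuous, and nonnegative ones satisfy the parabolic Harnack inequality
uniformly at all bounded scales. By \cite{A}, the fundamental solution
satisfies
\begin{equation}\label{aronson}
C^{-1}t^{-n/2}e^{-C|x-y|^2/t}\le\mathcal G(x,t;y,0)\le Ct^{-n/2}e^{-|x-y|^2/(Ct)}
\quad(0<t\le T).
\end{equation}

\begin{thm}\label{thm:div}
If $u\ge0$ is a weak solution of \eqref{div}, then $\dim(\B(u)\cap U)=n$ for every
nonempty open $U\subset\Omega$.
\end{thm}

\begin{proof}
Let $0<s<s'<n$, $\e:=(s'-s)/2$ and $\delta:=\frac1{64}$. For a finite measure
$\sigma\neq0$ put
\[
V(x,t):=\iint\mathcal G(x,t;y',0)\,|y'-y|^{-s'}\,dy'\,d\sigma(y),
\qquad\Psi:=t^\e V .
\]
Since $s'<n$, \eqref{aronson} shows that $V$ is comparable to
$\int(t+|x-y|^2)^{-s'/2}d\sigma(y)$. In particular $V$ is a positive weak solution
of \eqref{div}, $\Psi$ satisfies condition (ii) of Theorem \ref{thm:weight}, and
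\begin{equation}\label{density}
\Psi(\xi,t)\ge c\,t^{-s/2}\sigma(B_{\sqrt t}(\xi)).
\end{equation}
Condition (i) is the Harnack inequality for $u-\min_{W_K(z)}u$.

To check (iii), fix $z=(x,t)$ and let $v:=u+\Psi$. With this fixed $t$, the
function $w:=u+t^\e V$ solves \eqref{div}, and $w\ge v$ in $W_K(z)$ with equality
at $z$. The Harnack inequality for $w-\min_{W_K(z)}v$ gives
\[
C_K\,g_K[v](z)\ge(w-v)(x,t/2)=(1-2^{-\e})\,t^\e V(x,t/2)\ge c\,\Psi(z).
\]
By Theorem \ref{thm:weight}, \eqref{density} and Lemma \ref{lem:dim}, the
dimension is at least $s$.
\end{proof}

\begin{rem}
The theorem covers $u_t=\mathrm{div}\,\mathbf a(x,t,u,Du)$ when
$\mathbf a\cdot Du\ge\lambda|Du|^2$ and $|\mathbf a|\le\Lambda|Du|$. Indeed,
$\mathbf a=\mathbf ADu$ for
$\mathbf A=|Du|^{-2}\big((\mathbf a\cdot Du)I+\mathbf a\otimes Du-Du\otimes\mathbf a\big)$,
with $\mathbf A=\lambda I$ where $Du=0$.
\end{rem}

\subsection{Fully nonlinear equations}

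\begin{thm}\label{thm:pucci}
If $u\ge0$ satisfies \eqref{ext} in $Q$, then
$\dim(\B(u)\cap U)\ge n\lambda/\Lambda$ for every nonempty open $U\subset\Omega$.
\end{thm}

We first describe the weights which can be used for \eqref{ext}. They need
not be supersolutions; an inequality between the times $\delta t$ and $t$ is
enough. This will be essential in Section 5.

\begin{prop}\label{prop:weight}
Let $\Psi>0$ be locally Lipschitz in $\R^n\times(0,1]$ and bounded for each $t$.
Assume that, for some $C_0>0$, $\delta\in(0,\frac1{64}]$ and $\vartheta\in(0,1)$,
\begin{gather}
\sqrt t\,|D\Psi|+t|\Psi_t|\le C_0\Psi\quad\mbox{a.e.},\label{W1}\\
S_{(1-\delta)t}[\Psi(\cdot,\delta t)]\le\vartheta\,\Psi(\cdot,t)
\quad\mbox{for }0<t\le1.\label{W2}
\end{gather}
If $u\ge0$ satisfies \eqref{ext} in $Q$, then the points $\xi\in\B(u)$ with
$\lim_{t\to0}\Psi(\xi,t)=0$ are dense in $\Omega$.
\end{prop}

\begin{proof}
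The function $\Psi+t^{\beta/2}$ satisfies the same hypotheses, with a larger $C_0$
and with $\max\{\vartheta,\delta^{\beta/2}\}$ in place of $\vartheta$. So we may assume
that $\Psi\ge t^{\beta/2}$. Conditions (i) and (ii) of Theorem \ref{thm:weight} then
follow from \eqref{whitney} and \eqref{W1}.

To prove (iii), fix $z=(x,t)$ with $W_K(z)\subset Q$. Put $\ell:=C_0+1$ and, for
$\delta t\le t'\le t$,
\begin{align*}
\zeta(x',t')&:=\delta^{-C_0}\Psi(z)
\exp\Big(\ell\sqrt{1+|x'-x|^2/t}+(\ell^2+n\ell)\,t'/t\Big),\\
w_0(\cdot,t')&:=S_{t'-\delta t}[\Psi(\cdot,\delta t)],\qquad w:=w_0+e^{-2K}\zeta .
\end{align*}
The function $\sqrt{1+|x|^2}$ has gradient of length at most one and Hessian
between $0$ and $I$. Hence $\zeta$ is an upper function, and so is $w$. By
\eqref{W1},
\[
\Psi(x',t')\le\delta^{-C_0}e^{C_0|x'-x|/\sqrt t}\,\Psi(z)
\le e^{-|x'-x|/\sqrt t}\,\zeta(x',t').
\]
It follows that $w_0\le\zeta$, and that $w\ge\Psi$ on $\partial_pW_K(z)$. By
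\eqref{W2}, there is $K_0$, independent of $z$, such that
\begin{equation}\label{wz}
w(z)\le\frac{1+\vartheta}2\,\Psi(z)\quad\mbox{for }K\ge K_0 .
\end{equation}
Next, $\Psi(\cdot+y,\delta t)\le e^{C_0|y|/\sqrt{\delta t}}\,\Psi(\cdot,\delta t)$ for all
$y$, and the semigroup preserves this inequality. Thus
$|Dw_0|\le C_0(\delta t)^{-1/2}w_0$, and therefore $|Dw|\le C_Kt^{-1/2}\Psi(z)$ in
$W_K(z)$.

Since $\M^-(X+Y)\le\M^-(X)+\M^+(Y)$, the function $u+w$ satisfies the second
inequality in \eqref{ext} with $f+\mu|Dw|$ in place of $f$. Proposition
\ref{prop:abp} and H\"older's inequality give
\[
\min_{W_K(z)}(u+\Psi)\le\min_{\partial_pW_K(z)}(u+w)
\le u(z)+w(z)+C_K\Big(t^\beta+t^{\frac12-\frac{n+2}{2q}}\,\Psi(z)\Big).
\]
As $t^\beta\le t^{\beta/2}\Psi(z)$ and $q>n+2$, the last term is at most
$\frac{1-\vartheta}4\Psi(z)$ when $t$ is small. With \eqref{wz} we obtain
$g_K[u+\Psi](z)\ge\frac{1-\vartheta}4\Psi(z)$, which is (iii).
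\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pucci}]
Let $\alpha:=n\kappa^2/2$. We use the classical supersolution
$\Phi=t^{-\alpha}e^{-|x|^2/4t}$ (see \cite{L}), for which
\[
\M^+(D^2\Phi)\le\Big(\frac{|x|^2}{4t^2}-\frac{n\kappa^2}{2t}\Big)\Phi=\Phi_t .
\]
Let $0<s<s'<2\alpha$ and $a>0$. For a suitable $c=c(s')$, the upper function
\[
V_a(x,\tau):=c\int_0^\infty e^{-a/4r}\Big(\frac r{r+\tau}\Big)^\alpha
e^{-|x|^2/4(r+\tau)}\,r^{-1-s'/2}\,dr
\]
equals $(a+|x|^2)^{-s'/2}$ at $\tau=0$. Splitting the integral at $r=\tau$, we get
\begin{align*}
V_a(x,\tau)&\le C\tau^{-s'/2}e^{-|x|^2/8\tau}
+c\int_\tau^\infty e^{-|x|^2/8r}r^{-1-s'/2}\,dr\\
&\le C(\tau+|x|^2)^{-s'/2},
\end{align*}
with $C$ independent of $a$. Given a finite measure $\sigma\ne0$, put
$\e:=(s'-s)/2$ and
\[
\Psi(x,t):=t^\e\int(t+|x-y|^2)^{-s'/2}\,d\sigma(y).
\]
This function satisfies \eqref{W1} and \eqref{density}. Comparison with
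$(\delta t)^\e\int V_{\delta t}(x-y,\tau)\,d\sigma(y)$ shows that the left side of
\eqref{W2} is at most $C\delta^\e\Psi(\cdot,t)$. So \eqref{W2} holds for small
$\delta$. We conclude by Proposition \ref{prop:weight} and Lemma \ref{lem:dim}.
\end{proof}

\begin{cor}
Let $\mathbf A$ be symmetric, positive definite and continuous on
$\Omega\times[0,T)$, and let $b\in L^q(Q)$, $f\in L^p(Q)$, where $q>n+2$ and
$n+1\le p\le q$. If $u\in W^{2,1}_{p,\rm loc}(Q)$ is a nonnegative solution of
$u_t=\mathrm{Tr}(\mathbf AD^2u)+b\cdot Du+f$, then $\dim(\B(u)\cap U)=n$ for every
nonempty open $U\subset\Omega$.
\end{cor}

\begin{proof}
After a linear change of variables, $\mathbf A(x_0,0)=I$ at some $x_0\in U$. In
small cylinders at $(x_0,0)$, Theorem \ref{thm:pucci} applies with
$\lambda/\Lambda$ arbitrarily close to one.
\end{proof}

\section{The case of a large ellipticity ratio}

For small $\kappa=\sqrt{\lambda/\Lambda}$ the bound $n\kappa^2$ is far from optimal.
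In this section we show that the correct order is $\kappa\log(1/\kappa)$.

\subsection{The lower bound}

\begin{thm}\label{thm:lower}
There are $c,\kappa_0>0$, depending only on $n$, such that if $\kappa\le\kappa_0$
and $u\ge0$ satisfies \eqref{ext} in $Q$, then
$\dim(\B(u)\cap U)\ge c\kappa\log(1/\kappa)$ for every nonempty open
$U\subset\Omega$.
\end{thm}

We need two lemmas. The first is an explicit replacement for the self-similar
solution with anomalous exponent studied in \cite{AT}. Let
\[
\phi(x):=\exp\Big(-\int_0^{|x|}h(r)\,dr\Big),\qquad
h(r):=\begin{cases}r/(4\kappa),&r\le\kappa,\\ (1+r-\kappa)/4,&r\ge\kappa.\end{cases}
\]
Then $\phi\in C^{1,1}(\R^n)$, $0<\phi\le1$, and $\phi\ge e^{-\kappa/8}$ on $B_\kappa(0)$.

\begin{lem}\label{lem:profile}
The function $\Phi:=t^{-\kappa/8}\phi(x/\sqrt t)$ satisfies $\Phi_t\ge\M^+(D^2\Phi)$
a.e. in $\{t>0\}$.
\end{lem}

\begin{proof}
With $r=|x|/\sqrt t$ we have $t\Phi_t/\Phi=rh/2-\kappa/8$. The eigenvalues of
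$tD^2\Phi/\Phi$ are $h^2-h'$ and, $n-1$ times, $-h/r\le0$. So it is enough to check
that
\[
\frac{rh}2-(h^2-h')^++\kappa^2(h'-h^2)^+\ge\frac\kappa8 .
\]
If $r<\kappa$, then $h'-h^2\ge\frac1{4\kappa}-\frac1{16}\ge\frac1{8\kappa}$. If
$\kappa<r\le1+\kappa$, then $\frac14\le h\le\frac12$, so that $h^2\le h'$ and
$rh/2\ge\kappa/8$. If $r>1+\kappa$, then $\frac12<h\le r/2$, and the left side equals
$rh/2-h^2+\frac14\ge\frac14$.
\end{proof}

By this lemma, data supported in one ball of radius $e^{-A_0/\kappa}$ become small
in unit time if $A_0$ is large. The second lemma says that the same is true for
$\kappa^{-1/4}$ balls. Adding the estimates for single balls would not give this.

\begin{lem}\label{lem:few}
For every $\e\in(0,1)$ there are $A_0\ge1$ and $\kappa_0>0$, depending only on $n$
and $\e$, with the following property. Let $\kappa\le\kappa_0$, let $E\subset\R^n$
have at most $\kappa^{-1/4}$ points, and let $F:\R^n\to[0,1]$ be a Lipschitz function
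which vanishes where $\dist(\cdot,E)>e^{-A_0/\kappa}$. Then $S_tF\le\e$ for
$t\ge\frac12$.
\end{lem}

\begin{proof}
Put $A_1:=1+8\log(2/\e)$, $A_0:=A_1+2$, $L:=\kappa^{-1/2}$ and
\[
r_i:=e^{-A_0/\kappa}e^{iL},\qquad a_i:=\sup S_{r_i^2}F\qquad(i\ge0).
\]
The numbers $a_i\le1$ are nonincreasing. We take $\kappa_0\le\frac12$ so small that
$4e\kappa^{-4}\le e^L$. Call $i$ good if no distance between two points of $E$ lies
in $(r_i,r_{i+2}]$. Each pair of points excludes at most two indices, so at most
$(\#E)^2\le L$ indices are not good.

If $\dist(y,E)>r_i/\kappa$, then $F\le4\kappa^2|\cdot-y|^2/r_i^2$. Comparison with a
quadratic upper function gives $S_{r_i^2}F(y)\le8n\kappa^2$ at such points.

Let $i$ be good and $x\in\R^n$. The points of $E\cap B_{2r_{i+1}/\kappa}(x)$ have
mutual distances at most $4r_{i+1}/\kappa\le r_{i+2}$, hence at most $r_i$. Therefore
\[
\{y:\dist(y,E)\le r_i/\kappa,\ |y-x|\le r_{i+1}/\kappa\}\subset B_{2r_i/\kappa}(y_0)
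\]
for some $y_0$. With $\rho:=2r_i/\kappa^2$ it follows that, for all $y\in\R^n$,
\[
S_{r_i^2}F(y)\le8n\kappa^2+\frac{\kappa^2|y-x|^2}{r_{i+1}^2}
+a_i\,e^{\kappa/8}\,\phi\Big(\frac{y-y_0}\rho\Big).
\]
We continue the right side as an upper function for the time
$r_{i+1}^2-r_i^2$, using Lemma \ref{lem:profile} from the time $\rho^2$ on, and
evaluate at $x$. Since $\rho\ge r_i$ and $x$ is arbitrary,
\[
a_{i+1}\le10n\kappa^2+\Big(\frac{e\rho^2}{r_{i+1}^2}\Big)^{\kappa/8}a_i
\le10n\kappa^2+e^{-1/(8L)}a_i .
\]
Here we used $e\rho^2/r_{i+1}^2=4e\kappa^{-4}e^{-2L}\le e^{-L}$ and $\kappa L=1/L$.

Let $m:=\lceil A_1L\rceil$. At least $(A_1-1)L$ of the indices $0,\dots,m-1$ are good.
Thus $a_m\le\e/2+10nm\kappa^2\le\e$ if $\kappa_0$ is small. Finally
$mL\le(A_1+1)/\kappa$, so that $r_m^2\le e^{-2}<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\e:=(8n+8)^{-2}$, and take $A_0$ from Lemma \ref{lem:few}. Define
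$r,\delta,\theta,s$ by
\[
r:=\tfrac13e^{-A_0/\kappa},\qquad\delta:=r^4,\qquad
(2\kappa^{1/4})^\theta=\e,\qquad\delta^{-s\theta/2}=2 .
\]
If $\kappa_0$ is small, then $0<\theta\le1$, $2r\le\kappa^{1/4}$ and
\[
s=\frac{\log2}{2\log(1/r)}\cdot\frac{\frac14\log(1/\kappa)-\log2}{\log(1/\e)}
\ge c(n)\,\kappa\log\frac1\kappa .
\]
Given a finite measure $\sigma\ne0$, put
\[
P(x,t):=\int\frac{d\sigma(y)}{1+|x-y|/\sqrt t},\qquad
\Psi:=\big(t^{-s/2}P\big)^\theta .
\]
Then \eqref{W1} holds, and
$\Psi(\xi,t)^{1/\theta}\ge\frac12t^{-s/2}\sigma(B_{\sqrt t}(\xi))$. By Proposition
\ref{prop:weight} and Lemma \ref{lem:dim}, it remains to prove \eqref{W2} with
$\vartheta=\frac12$. Since $\sigma$ is arbitrary, translation, scaling and
homogeneity reduce this to the following claim:
\begin{equation}\label{claim}
\mbox{if }P(0,1)=1,\mbox{ then }S_{1-\delta}[P(\cdot,\delta)^\theta](0)\le\tfrac14 .
\end{equation}

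In this case $d\sigma':=(1+|y|)^{-1}d\sigma$ is a probability measure. Because
$1+|y|\le(1+|x|)(1+|x-y|)$,
\[
\frac{P(x,\delta)}{1+|x|}\le\int\frac{1+|x-y|}{1+|x-y|/r^2}\,d\sigma'(y)
\le\min\{1,\ \sigma'(B_r(x))+2r\}.
\]
Let $E$ be a maximal subset of $\{x:\sigma'(B_r(x))\ge\kappa^{1/4}\}$ with mutual
distances greater than $2r$. It has at most $\kappa^{-1/4}$ points. Let $F$ be a
Lipschitz function with values in $[0,1]$ which equals $1$ within distance $2r$ of
$E$ and $0$ beyond distance $3r$ (so $F=0$ if $E$ is empty). Where $F<1$, the
minimum above is at most $2\kappa^{1/4}$. By the choice of $\theta$ and Young's
inequality,
\[
P(x,\delta)^\theta\le(1+|x|)\max\{\e,F(x)\}
\le\sqrt\e\,(1+|x|^2)+\frac{\e+F(x)}{2\sqrt\e}.
\]
The right side is the initial value of the upper function
$\sqrt\e(1+|x|^2+2nt)+(\e+S_tF)/(2\sqrt\e)$. By Lemma \ref{lem:few}, its value at
$(0,1-\delta)$ is at most $(2n+2)\sqrt\e=\frac14$. This proves \eqref{claim}.
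\end{proof}

\subsection{An example}

The example is a linear equation whose diffusion is slow near the dyadic points
of the current scale and fast elsewhere. Singular parabolic measures go back to
\cite{FK}. Slowing down a martingale near a target is a known way to localize it
(see \cite{GPZ}).

\begin{thm}\label{thm:example}
There are $C,\kappa_0>0$, depending only on $n$, such that for $\kappa\le\kappa_0$ there
exist a set $E\subset\R^n$ with $\dim E\le C\kappa\log(1/\kappa)$ and a nonnegative
strong solution $u$ of \eqref{ext} in $\R^n\times(0,1)$, with $\mu=f=0$, such that
\[
\lim_{t\to0}u(\xi,t)=+\infty\quad\mbox{for every }\xi\in\R^n\setminus E .
\]
\end{thm}

\begin{proof}
Let $d(y):=\dist(y,\mathbb Z)$. Choose a smooth $1$-periodic function
$a_0:\R\to[\kappa^2,1]$ with $a_0=\kappa^2$ where $d\le\kappa$ and $a_0=1$ where
$d\ge2\kappa$. Put $a(y,t):=a_0(2^ky)$ for $4^{-k-1}<t\le4^{-k}$, $k\ge0$, and consider
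\begin{equation}\label{ex}
u_t=\sum_{i=1}^na(x_i,t)\,u_{x_ix_i}\quad\mbox{in }\R^n\times(0,1].
\end{equation}
The coefficients are smooth in $x$ and piecewise constant in $t$, and strong
solutions satisfy \eqref{ext} with $\mu=f=0$. For $z=(x,t)$, let $X_\tau$ under
$\Prob_z$ be the associated diffusion, which starts from $X_t=x$ and runs with
decreasing $\tau$. It is a martingale bounded in $L^2$. So
$X_0=\lim_{\tau\to0}X_\tau$ exists, and
\begin{equation}\label{var}
\E_z|X_0-x|^2\le2nt .
\end{equation}

We first show that each coordinate of $X_0$ satisfies
\begin{equation}\label{digits}
\limsup_{k\to\infty}\E_z\,d(2^kX^i_0)^2\le C\kappa ,
\end{equation}
with an absolute constant $C$. We omit the index $i$. The function
$\psi:=d(1-d)$ satisfies $d^2\le\psi\le\frac14$ and $\psi(2y)\le2\psi(y)$, and
$\psi''+2$ consists of masses $2$ at the integers. Let $\psi_\kappa$ be its convolution
with a standard mollifier supported in $[-\kappa,\kappa]$. Then
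\[
|\psi_\kappa-\psi|\le\kappa,\qquad a_0\psi_\kappa''\le-2a_0+C\kappa,\qquad
0\le4\psi_\kappa\le a_0+C\kappa .
\]
For $4^{-k}\le t$, the process $Y_s:=2^kX_{4^{-k}(1-s)}$, $0\le s\le\frac34$, has the
generator $a_0\,d^2/dy^2$. By It\^o's formula,
\begin{equation}\label{ito}
\frac d{ds}\E_z\psi_\kappa(Y_s)\le-2\E_za_0(Y_s)+C\kappa
\le-8\E_z\psi_\kappa(Y_s)+C\kappa .
\end{equation}
Hence $m_k:=\E_z\psi(2^kX_{4^{-k}})$ satisfies $m_{k+1}\le2e^{-6}m_k+C\kappa$, and so
$m_k\le C\kappa$ for large $k$. For these $k$, the first inequality in \eqref{ito}
gives
\[
4^k\,\E_z|X_{4^{-k-1}}-X_{4^{-k}}|^2=2\int_0^{3/4}\E_za_0(Y_s)\,ds
\le m_k+C\kappa\le C\kappa .
\]
Summing the orthogonal increments, we get $4^k\E_z|X_0-X_{4^{-k}}|^2\le C\kappa$.
Together with $\E_zd(2^kX_{4^{-k}})^2\le m_k$, this proves \eqref{digits}.

For $\xi\in\R^n$, let $N_m(\xi)$ be the number of pairs $(i,k)$, $1\le k<m$, such that
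the binary digits of the fractional part of $\xi_i$ in the places $k$ and $k+1$
differ. For such a pair $d(2^{k-1}\xi_i)\ge\frac14$. By \eqref{digits} and Fatou's
lemma,
\[
\E_z\liminf_{m\to\infty}N_m(X_0)/m\le C_1\kappa,\qquad C_1=C_1(n).
\]
Let $\gamma:=2C_1\kappa$, which is at most $1$ for small $\kappa_0$, and let
\[
E:=\{\xi\in\R^n:\liminf_{m\to\infty}N_m(\xi)/m<\gamma\}.
\]
Then $\Prob_z(X_0\in E)\ge\frac12$ for every $z$. By the Markov property and L\'evy's
zero-one law, $\Prob_{(X_\tau,\tau)}(X_0\in E)$ tends almost surely to the indicator
of $\{X_0\in E\}$ as $\tau=4^{-k}\to0$. Hence $\Prob_z(X_0\in E)=1$.

For infinitely many $m$, a point of $E\cap[0,1)^n$ lies in a dyadic cube of side
$2^{-m}$ on which $N_m\le\gamma m$. The number of these cubes is at most
\[
2^n\sum_{j\le\gamma m}\binom{nm}j\le2^n(en/\gamma)^{\gamma m}.
\]
Since $E$ is periodic, $\dim E\le\gamma\log_2(en/\gamma)\le C\kappa\log(1/\kappa)$.

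Finally, choose open sets $U_j\supset\R^n\setminus E$ with
$\Prob_{(0,1)}(X_0\in U_j)\le2^{-j}$. By the Markov property, the functions
$u_j(z):=\Prob_z(X_0\in U_j)$ solve \eqref{ex}. By the Harnack inequality and
interior estimates, $u:=\sum_ju_j$ converges locally uniformly in
$\R^n\times(0,1)$ to a strong solution. If $\xi\notin E$, then \eqref{var} shows that
$u_j(\xi,t)\to1$ for every $j$. Thus $u(\xi,t)\to\infty$.
\end{proof}

\begin{cor}\label{cor:main}
The estimate \eqref{main} holds for all $0<\lambda\le\Lambda$, where the infimum is
taken over the nonnegative solutions of \eqref{ext} in $Q$. It remains true when
$\B(u)$ is replaced by the set $\mathcal F(u)$ of those $\xi\in\Omega$ for which
$u(\xi,t)$ has a finite limit as $t\to0$.
\end{cor}

\begin{proof}
We have $\B(u)\subset\mathcal F(u)$. For small $\kappa$ we use Theorems
\ref{thm:lower} and \ref{thm:example}. For the remaining $\kappa$, both dimensions
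lie between $n\kappa^2$ and $n$ by Theorem \ref{thm:pucci}.
\end{proof}

\begin{rem}
We have not determined the exact value of the infimum in \eqref{main} when
$\lambda<\Lambda$. The solution in Theorem \ref{thm:example} is unbounded, so the
upper bound is proved for the class of nonnegative solutions and is not claimed
for bounded ones.
\end{rem}

\end{document}
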